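\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{fact}{Fact}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{{\bf P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\F}{\mathcal F}

\title{Random Banach spaces.\\ Few Operators by a Direct Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note is about the scarcity of operators on a generic
$n$--dimensional quotient $X$ of $l_1^N$. Random quotients were
introduced by Gluskin [Gl.1]. Szarek [Sz.1] and Mankiewicz [Ma.1], [Ma.2]
used them to build spaces on which every operator of moderate norm is
close to a scalar; see [Ma-T] for a survey and [Ma-Sz.2] for a comparison
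of the random models. Mankiewicz and Szarek measured this closeness in the
norm of $X$ itself, by means of the Gelfand numbers
\[
c_m(T)=\inf\{\|T|_Z\| : Z\subset X,\ \codim Z<m\}.
\]
Their two main results ([Ma-Sz.1], Theorems 2.2 and 3.1) say that every
operator $T$ on $X$ satisfies
\begin{align}
\inf_\lambda\, c_{n/2}(T-\lambda)&\le Cn^{-1/2}\,\|T\|
   &&\text{if } N=2n,\tag{A}\\
\inf_\lambda\, \sum_{m=1}^n c_m(T-\lambda)&\le Cn^{2/3}\log^{3/2}n\,\|T\|
   &&\text{if } N=n^2.\tag{B}
\end{align}
Their proof of (A) starts from the few--operators theorem of [Ma.2] and
adds the volume ratio theorem. Their proof of (B) combines Szarek's
estimate for mixing operators, two criteria for mixing from [Ma.1], and
the low $M^*$ estimate.

We obtain (A) and (B) from a single union bound, which uses none of these
results and no volume estimate for the unit ball. The only theorem we
quote is the standard bound for the extreme singular values of a Gaussian
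matrix. For every $N\ge 2n$ the argument gives a scalar
$\lambda=\lambda(T)$ with
\[
c_m(T-\lambda)\le C\,\frac{\sqrt n}{m}\,\log\frac{eN}{m}\;\|T\|,
\qquad m=1,\dots,n
\]
(Sections 2 and 3). This contains (A), and it improves the right hand side
of (B) to $C\sqrt n\log^2n\,\|T\|$. Section 4 shows that the latter cannot
be lowered beyond the order $\sqrt{n\log n}\,\|T\|$.

Here is the idea. Let $\Gamma:l_1^N\to X$ be the Gaussian quotient map. A
contraction $T$ lifts to a contraction $A$ of $l_1^N$, and
$\Gamma^*T^*f=A^*\Gamma^*f$. So once $A$ is known, the vector $\Gamma^*f$
predicts $\Gamma^*T^*f$. If $T^*f$ has a sizeable component in a new
direction $h$, we have predicted the fresh Gaussian vector
$\Gamma^*h\in\R^N$. Doing so with relative accuracy $\eta$ has probability
about $\eta^N$, whereas there are only about $\eta^{-n}$ choices of $h$.
Hence new directions soon run out, and this forces $T$ to be almost scalar.

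Several ingredients are borrowed. Lemma 1.1 is Maurey's empirical method
[Pi] in the form of random rounding; for nets built in this way see [Li].
Lemma 1.2 is an estimate of the type due to Kashin [Ka] and Carl and Pajor
[Ca-P]. Coefficient matrices such as $A$ were discretized in [Sz.2], [Ti]
and [Fr] to bound the distance to the cross--polytope. Those papers come
closest in technique; in particular [Fr] uses a $1/s$--grid and, in its
Lemma 4.1, a greedy selection followed by successive conditioning. Looking
for vectors which $T$ moves away from their own span is the idea behind
the mixing operators of [Sz.1] and [Ma.2].

All spaces are real. We write $|\cdot|$ for the Euclidean norm, $\dist$
for the Euclidean distance, $T-\lambda$ for $T-\lambda\,{\rm Id}$, and
$C,c,K$ for positive numerical constants. The index of a Gelfand number
need not be an integer.

\section{Generic quotients. The Gaussian model and three lemmas}

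Let $N\ge2n$, and let $\Gamma$ be an $n\times N$ matrix with independent
$N(0,1)$ entries and columns $g_1,\dots,g_N$. Let $X=(\R^n,\|\cdot\|)$ have
the unit ball $\Gamma(B_1^N)$, so that the dual norm is
$\|f\|_*=\max_l|\langle f,g_l\rangle|$. The space $X$ is isometric to
$l_1^N/\ker\Gamma$, and $\ker\Gamma$ is Haar distributed on the
Grassmannian. As in [Ma-Sz.1], a property is {\em generic} if it holds
with probability at least $1-e^{-cn}$. By duality, our results are also
statements about Kolmogorov numbers on generic subspaces of $l_\infty^N$.

A standard Gaussian vector $g\in\R^d$ satisfies
$\E e^{t|g|^2}=(1-2t)^{-d/2}$ for $t<1/2$. Therefore, for $\eta>0$,
\begin{equation}\label{gauss}
\E e^{-|g|^2/2\eta^2}\le\eta^d,\quad
\Prob(|g|\le\eta\sqrt d)\le(\sqrt e\,\eta)^d,\quad
\Prob(|g|>3\sqrt d)\le e^{-2d}.
\end{equation}

\begin{fact}[{[D-Sz], Theorem II.13}]
For $t>0$, with probability at least $1-2e^{-t^2/2}$, all $n$ singular
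values of $\Gamma$ lie between $\sqrt N-\sqrt n-t$ and $\sqrt N+\sqrt n+t$.
\end{fact}

Take $t=\sqrt N/25$. If $N\le e^n$, the Fact and (\ref{gauss}) show that
the event $\Omega_0$ defined by
\begin{equation}\label{omega}
\tfrac14\sqrt N\,|f|\le|\Gamma^*f|\le2\sqrt N\,|f|\quad(f\in\R^n),
\qquad \max_l|g_l|\le3\sqrt n
\end{equation}
fails with probability at most $2e^{-N/1250}+e^{-n}$.

We use two standard counts. For $0<\eta<1$, the Euclidean unit sphere in
dimension at most $n$ contains an $\eta$--net of at most $(3/\eta)^n$
points. Also, for real $r\ge1$,
\begin{equation}\label{count}
\#\{z\in\Z^d:\|z\|_1\le r\}\le\binom{2d+\lfloor r\rfloor}{\lfloor r\rfloor}
\le\big(e(1+2d/r)\big)^r,
\end{equation}
because such a $z$ is a sum of $\lfloor r\rfloor$ vectors from
$\{0,\pm e_1,\dots,\pm e_d\}$.

\begin{lemma}\label{round}
Let $v_1,\dots,v_d$ be vectors in a Hilbert space and let $a\in\R^d$.
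There is $z\in\Z^d$ such that $\|z\|_1\le2\|a\|_1$ and
\[
\Big|\sum_l(a_l-z_l)v_l\Big|^2\le2\sum_l\min\{|a_l|,1\}\,|v_l|^2 .
\]
\end{lemma}

\begin{proof}
Choose the $z_l\in\{\lfloor a_l\rfloor,\lfloor a_l\rfloor+1\}$
independently, with $\E z_l=a_l$. Then $\E|z_l|=|a_l|$ and
${\rm Var}\,z_l\le\min\{|a_l|,1\}$. By Markov's inequality, each of the
two assertions fails with probability less than $1/2$.
\end{proof}

To an integer $1\le k\le n/4$ we attach the number
\[
s=\frac{k}{3\log(eN/k)},
\]
and we call $k$ {\em admissible} if $s\ge1$. For such $k$ we have
\begin{equation}\label{sk}
N\le e^k\qquad\text{and}\qquad\big(e(1+N/s)\big)^s\le e^k .
\end{equation}
Indeed, put $L=\log(eN/k)\ge1$. The first inequality follows from
$L\le k/3$, and the second from $\log(2eN/s)=L+\log(6L)\le3L$.

The next lemma is deterministic.

\begin{lemma}\label{section}
If $k$ is admissible and $\max_l|g_l|\le R$, there is a subspace $Z$ with
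$\codim Z\le k$ on which $|x|\le CRs^{-1/2}\|x\|$.
\end{lemma}

\begin{proof}
By (\ref{count}) and (\ref{sk}), the set
$S=\{\Gamma z/s: z\in\Z^N,\ \|z\|_1\le2s\}$ has at most $e^{2k}$ points.
Let $G$ be an auxiliary $k\times n$ matrix with independent $N(0,1/k)$
entries. By (\ref{gauss}), the inequalities
\[
|Gg_l|\le3R\quad(l\le N),\qquad |Gy|\ge e^{-4}|y|\quad(y\in S)
\]
all hold, except with probability $Ne^{-2k}+e^{2k}e^{-7k/2}<1$. Fix such a
$G$ and put $Z=\ker G$. Let $x=\Gamma a\in Z$ with $\|a\|_1\le1$.
Lemma~\ref{round}, applied to $sa$ and $v_l=(g_l,Gg_l)$, gives $y\in S$
with $|x-y|^2+|Gy|^2\le20R^2/s$. Hence
$|x|\le|x-y|+e^4|Gy|\le CRs^{-1/2}$.
\end{proof}

The last lemma says that an operator for which all vectors are almost
eigenvectors is almost a scalar.

\begin{lemma}\label{scalar}
Let $S$ be an operator on $\R^n$, let $V$ be a subspace, and let $\F$ be a
finite symmetric set containing $0$. Suppose that
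$\dist(Sf,V+\R f)\le\theta$ for all $f\in\F+\F$. Then there are
$\lambda\in\R$ and $f_0\in\F$ such that
\[
\dist\big((S-\lambda)f,\,V+\R f_0\big)\le3\theta\qquad(f\in\F).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $V^\perp$, and let $f_0$
maximize $|Qf|$ on $\F$. The hypothesis does not change when a scalar is
subtracted from $S$, so we may assume that $|QSf_0|\le\theta$ and prove
the estimate with $\lambda=0$. If $Qf_0=0$, then $\F\subset V$ and we are
done. Otherwise put $\phi(u)=Qu\wedge QSu$, and recall that
$|x\wedge y|=|x|\dist(y,\R x)$. For $f\in\F$ the hypothesis gives
$|\phi(f_0\pm f)|\le2\theta|Qf_0|$. The identity
\[
Qf_0\wedge QSf=\tfrac12\big(\phi(f_0+f)-\phi(f_0-f)\big)-Qf\wedge QSf_0
\]
now yields $|Qf_0|\,\dist(Sf,V+\R f_0)\le3\theta|Qf_0|$.
\end{proof}

\section{The basic estimate. The proportional case}

\begin{prop}\label{main}
For each admissible $k$ there is an event $\Omega_k$, of probability at
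least $1-e^{-kN}$, such that on $\Omega_0\cap\Omega_k$ the following
holds. For every $T:X\to X$ with $\|T\|\le1$ there are $\lambda\in\R$ and
a subspace $Y$ with $\codim Y<2k$ such that
\[
\|(T-\lambda)x\|\le Cs^{-1/2}|x|\qquad(x\in Y).
\]
\end{prop}

\begin{proof}
{\em Step 1. The event.} Let $\eta\in(0,1)$ be a numerical constant, to be
chosen shortly. Put $\Lambda=(10\sqrt n)^{-1}\Z^n$ and
\[
\Lambda_0=\{f\in\Lambda:|f|\le24\},\qquad
\mathcal M=\Big\{M\in s^{-1}\Z^{N\times N}:\sum_{l,j}|m_{lj}|\le2N\Big\}.
\]
By (\ref{count}) with $r=240n$ we have $\#\Lambda_0\le C^n$. By
(\ref{count}) with $r=2sN$ and (\ref{sk}) we have
$\#\mathcal M\le e^{2kN}$.

For each proper subspace $W\subset\R^n$ fix an $\eta$--net $\mathcal H(W)$
in the unit sphere of $W^\perp$, with at most $(3/\eta)^n$ points. A
{\em chain} is a sequence $f_1,h_1,\dots,f_k,h_k$ such that
\[
f_i\in\Lambda_0,\quad h_i\in\mathcal H(W_i),\quad\text{where }
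W_i={\rm span}\{f_1,h_1,\dots,f_{i-1},h_{i-1},f_i\}.
\]
There are at most $(C/\eta)^{kn}\le(C/\eta)^{kN/2}$ chains, and they do
not depend on $\Gamma$. For a chain and a matrix $M\in\mathcal M$ put
\[
\delta_i=\dist(\Gamma^*h_i,L_i),\qquad
L_i=\Gamma^*W_i+\R\,M^*\Gamma^*f_i .
\]
The restriction of $\Gamma^*$ to $W_i$ determines
$\delta_1,\dots,\delta_{i-1}$ and the subspace $L_i$, whose dimension is
at most $2k\le N/4$. Since $h_i$ is a unit vector orthogonal to $W_i$, the
vector $\Gamma^*h_i$ is standard Gaussian in $\R^N$ and independent of
this restriction. By (\ref{gauss}), the conditional expectation of
$\exp(-\delta_i^2/2\eta^2)$ is at most $\eta^{3N/4}$. Thus
$\E\exp(-\sum_i\delta_i^2/2\eta^2)\le\eta^{3kN/4}$, and the inequality
\begin{equation}\label{bad}
\sum_{i=1}^k\delta_i^2\le16\eta^2kN
\end{equation}
has probability at most $(e^8\eta^{3/4})^{kN}$. Let $\Omega_k$ be the
event that (\ref{bad}) holds for no chain and no $M\in\mathcal M$. Its
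complement has probability at most
\[
e^{2kN}(C/\eta)^{kN/2}(e^8\eta^{3/4})^{kN}=(C'\eta^{1/4})^{kN},
\]
where $C'$ does not depend on $\eta$. We fix $\eta$ so that
$C'\eta^{1/4}\le1/e$.

\medskip\noindent
{\em Step 2. The test vectors.} From now on
$\Gamma\in\Omega_0\cap\Omega_k$ and $\|T\|\le1$. Write
$Tg_j=\sum_la_{lj}g_l$ with $\sum_l|a_{lj}|\le1$, so that
$T\Gamma=\Gamma A$ for $A=(a_{lj})$. The numbers $w_l=\sum_j|a_{lj}|$ have
sum at most $N$. Define a Hilbertian norm on $\R^n$ by
\[
[f]^2=\frac1{2N}\sum_{l=1}^N(1+w_l)\langle f,g_l\rangle^2,
\]
and let $U$ be its unit ball. By (\ref{omega}),
\[
\tfrac16|f|\le[f]\le\|f\|_*,\qquad\sum_{i=1}^n[e_i]^2\le9n .
\]
Apply Lemma~\ref{round} in this norm, with $v_i=e_i/(10\sqrt n)$. It shows
that for every $f\in\R^n$ there is $f'\in\Lambda$ with
$[f-f']^2\le18/100<1/4$. So the set $\F=\Lambda\cap2U$ satisfies
\begin{equation}\label{net}
U\subset\F+\tfrac12U,\qquad\F+\F\subset\Lambda\cap4U\subset\Lambda_0 .
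\end{equation}

\medskip\noindent
{\em Step 3. New directions run out.} Put $\theta=4/(\eta\sqrt s)$.

\smallskip
{\bf Claim.} {\em There is a subspace $V$ with $\dim V\le2k-2$ such that
$\dist(T^*f,V+\R f)\le\theta$ for all $f\in\F+\F$.}
\smallskip

Suppose not. We build a chain inductively. At step $i\le k$, take for $V$
the span of the $2i-2$ vectors already chosen, and pick $f_i\in\F+\F$ for
which the inequality fails. Then
\[
T^*f_i=y_i+d_iu_i,\qquad
y_i\in W_i,\quad u_i\perp W_i,\quad|u_i|=1,\quad d_i>\theta .
\]
Pick $h_i\in\mathcal H(W_i)$ with $|h_i-u_i|\le\eta$.

Next we round $A$. Apply Lemma~\ref{round} to the $N^2$ entries of $sA$,
attaching to the entry $(l,j)$ the vector
$(\langle f_i,g_l\rangle e_j)_{i\le k}\in(\R^N)^k$. We obtain
$M\in\mathcal M$ such that the errors $r_i=(A-M)^*\Gamma^*f_i$ satisfy
\[
\sum_i|r_i|^2\le\frac2s\sum_i\sum_lw_l\langle f_i,g_l\rangle^2
\le\frac{4N}s\sum_i[f_i]^2\le\frac{64kN}s=4\eta^2\theta^2kN .
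\]
Since $\Gamma^*T^*=A^*\Gamma^*$, we have
\[
d_i\,\Gamma^*u_i=(M^*\Gamma^*f_i-\Gamma^*y_i)+r_i\in L_i+r_i .
\]
Hence, by (\ref{omega}),
\[
\delta_i\le|\Gamma^*(h_i-u_i)|+|r_i|/d_i\le2\eta\sqrt N+|r_i|/\theta .
\]
Squaring and summing gives (\ref{bad}), which is impossible on $\Omega_k$.
The Claim is proved.

\medskip\noindent
{\em Step 4. Conclusion.} By Lemma~\ref{scalar} there are $\lambda$ and
$f_0$ such that the seminorm $p(f)=\dist((T^*-\lambda)f,V+\R f_0)$ is at
most $3\theta$ on $\F$. By (\ref{net}),
$\sup_Up\le3\theta+\frac12\sup_Up$, so
$p(f)\le6\theta[f]\le6\theta\|f\|_*$ for all $f$. For $x$ in
$Y=(V+\R f_0)^\perp$ we get
\[
\|(T-\lambda)x\|=\sup_{\|f\|_*\le1}\langle x,(T^*-\lambda)f\rangle
\le6\theta|x| .\qedhere
\]
\end{proof}

\begin{thm}\label{one}
There is a numerical constant $K$ such that, for $N\ge2n$, a generic
$n$--dimensional quotient $X$ of $l_1^N$ has the following property. For
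every $T:X\to X$ and every $0<m\le n/2$ there is $\lambda\in\R$ with
\[
c_m(T-\lambda)\le K\,\frac{\sqrt n}m\,\log\frac{eN}m\;\|T\| .
\]
In particular, taking $N=2n$ and $m=n/2$ gives {\rm (A)}.
\end{thm}

\begin{proof}
Let $\|T\|=1$. Whenever the right hand side is at least $1$, we can take
$\lambda=0$. Choosing $K$ large, we may therefore assume that $n$ is large
and that $m\ge3$. Put $k=\lfloor m/3\rfloor$. Then $m/6\le k\le n/4$, and
so $1/s\le54\log(eN/m)/m$. For the same reason as before we may assume
that $s\ge1$. Thus $k$ is admissible and $N\le e^n$.

The intersection of $\Omega_0$ with the events $\Omega_j$, for all
admissible $j$, depends on neither $T$ nor $m$. It fails with probability
at most
\[
2e^{-N/1250}+e^{-n}+\sum_{j\ge1}e^{-jN}\le e^{-cn}.
\]
On this event, take $\lambda$ and $Y$ from Proposition~\ref{main}, and $Z$
from Lemma~\ref{section} with $R=3\sqrt n$. Then $\codim(Y\cap Z)<3k\le m$,
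and for $x\in Y\cap Z$
\[
\|(T-\lambda)x\|\le Cs^{-1/2}|x|\le C'\frac{\sqrt n}s\,\|x\| .\qedhere
\]
\end{proof}

\begin{rem}
In [Ma-Sz.1], (A) is stated for the quotient of $l_1^{2n}$ supplied by
[Ma.2], and the passage to generic quotients is discussed separately.
Theorem~\ref{one} proves the generic statement, and with it the existence
of such spaces, without [Ma.2]. The particular space of [Ma.2] is covered
by the last line of the proof as well. By definition it satisfies
$|x|\le\|x\|\le\sqrt n|x|$, and each contraction $T$ on it satisfies
$|(T-\lambda)x|\le Cn^{-1/2}|x|$ for some $\lambda$, on a subspace of
codimension less than $n/8$. There $\|(T-\lambda)x\|\le C|x|$, and for
large $n$ Lemma~\ref{section} with $R=1$ and $k=\lfloor n/4\rfloor$ gives
(A).
\end{rem}

\section{Sums of Gelfand numbers}

To pass to (B), we only have to check that one scalar serves for all $m$.

\begin{thm}\label{all}
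For $N\ge2n$, a generic $n$--dimensional quotient $X$ of $l_1^N$ has the
following property. For every $T:X\to X$ there is $\lambda\in\R$ with
\[
c_m(T-\lambda)\le4K\,\frac{\sqrt n}m\,\log\frac{eN}m\;\|T\|,
\qquad m=1,\dots,n .
\]
In particular, if $N=n^2$, then
\[
\sum_{m=1}^nc_m(T-\lambda)\le C\sqrt n\,\log^2n\;\|T\|,
\]
which implies {\rm (B)}.
\end{thm}

\begin{proof}
Let $\|T\|=1$, and let $b(m)$ be the bound in Theorem~\ref{one}. It
decreases on $(0,n]$. For $m\le n/2$ choose $\lambda_m$ and a subspace
$Z_m$ with $\codim Z_m<m$ and $\|(T-\lambda_m)|_{Z_m}\|\le b(m)$. Put
$\lambda=\lambda_{n/2}$. Since $Z_m\cap Z_{n/2}\ne\{0\}$, we have
$|\lambda-\lambda_m|\le b(m)+b(n/2)\le2b(m)$. Hence
$c_m(T-\lambda)\le3b(m)$ for $m\le n/2$. For $n/2<m\le n$ we have
\[
c_m(T-\lambda)\le b(n/2)\le4b(n)\le4b(m).
\]
Finally, $\sum_{m\le n}b(m)\le K\sqrt n\,\log(eN)\log(en)$.
\end{proof}

\section{The opposite direction}

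A remark following Theorem 3.1 in [Ma-Sz.1] raises the possibility that
(B) holds with $O(\sqrt n)\|T\|$ on the right. By Theorem~\ref{all} this is
true up to a factor $\log^2n$. We now show that some logarithmic factor is
needed, and recover the known sharpness of (A). We test with a complex
structure, as in [Sz.1]. The lower bound for the inradius used below is
due to Gluskin [Gl.2].

\begin{prop}
Let $n$ be large and even. A generic $n$--dimensional quotient of $l_1^N$
admits an operator $T$ with $\|T\|\le1$ such that, for all $\lambda\in\R$,
\[
c_{n/2}(T-\lambda)\ge
\begin{cases}
c\,n^{-1/2}&\text{if }N=2n,\\
c\,n^{-1/2}\sqrt{\log n}&\text{if }N=n^2.
\end{cases}
\]
In the second case $\sum_mc_m(T-\lambda)\ge\frac c2\sqrt{n\log n}$.
\end{prop}

\begin{proof}
We work on $\Omega_0$. Suppose that $\|f\|_*\ge\rho|f|$ for all $f$. Then
$\rho\|x\|\le|x|\le3\sqrt n\|x\|$. Let $J$ be orthogonal with
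$J^2=-{\rm Id}$, and put $T=rJ$ with $r=\rho/(3\sqrt n)$, so that
$\|T\|\le1$. If $\codim Z<n/2$, then $Z\cap JZ$ is a nonzero
$J$--invariant subspace. On it $T-\lambda$ has the eigenvalues
$-\lambda\pm ir$, and hence norm at least $r$. Thus
$c_{n/2}(T-\lambda)\ge r$.

By (\ref{omega}) we may always take $\rho=1/4$. Now let $N=n^2$. For large
$n$ and a fixed unit vector $f$,
\[
\Prob\big(\|f\|_*\le\sqrt{\log n}\big)\le(1-n^{-2/3})^{n^2}
\le\exp(-n^{4/3}).
\]
Take the union bound over a $(6\sqrt n)^{-1}$--net of the sphere with at
most $(18\sqrt n)^n$ points. Since $\|\cdot\|_*\le3\sqrt n\,|\cdot|$, we
find that generically one may take $\rho=\sqrt{\log n}-\frac12$.
\end{proof}

We do not know the exact power of the logarithm for $N=n^2$.

\end{document}
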